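\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Sharp thresholds for regularisation by regular noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study differential equations with $\alpha$-H\"older drift perturbed by fractional Brownian noise of Hurst parameter $H>1$. Strong well-posedness holds in every dimension if $\alpha>\max(1/2,\,1-1/H)$, which improves the condition $\alpha>1-1/(2H)$ for every non-integer $H>1$. Uniqueness in law, and in dimension one strong well-posedness, hold in the whole subcritical regime $\alpha>1-1/H$. Counterexamples show that these thresholds cannot be lowered.
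\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:main}
X_t=x_0+\int_0^t b(r,X_r)\,dr+B^H_t,\qquad t\in[0,1],
\end{equation}
in $\R^d$. As in \cite{G}, the noise is built from a two-sided standard Brownian motion $W$ by
\[
B^H_t=\int_{-\infty}^t\big((t-r)^{H-\frac12}-(-r)_+^{H-\frac12}\big)\,dW_r\quad(0<H<1),\qquad
B^H_t=\int_0^tB^{H-1}_r\,dr\quad(H>1,\ H\notin\Z).
\]
For $\alpha\in(0,1)$ we write $b\in L_\infty C^\alpha$ if $b$ is bounded and Borel, and
\[
[b]_\alpha:=\sup_t\sup_{x\ne y}\frac{|b(t,x)-b(t,y)|}{|x-y|^{\alpha}}<\infty .
\]
This includes all time-independent $b\in C^\alpha$. Gerencs\'er \cite{G} proved that for such drifts \eqref{eq:main} is strongly well-posed if
\begin{equation}\label{eq:old}
\alpha>1-\frac1{2H}.
\end{equation}
For $H<1$ this is the condition of \cite{NO,CG}, and for time-dependent drifts it is then sharp \cite{HR}. We show that it is never sharp for $H>1$.

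We use the usual solution concepts. A \emph{weak solution} consists of a filtered probability space carrying $W$ and a continuous adapted process $X$ satisfying \eqref{eq:main}, where $W|_{(-\infty,0]}$ is $\F_0$-measurable and $W|_{[0,1]}$ is an $(\F_t)$-Brownian motion. It is \emph{strong} if $X$ is adapted to the completed filtration of $W$. \emph{Pathwise uniqueness} means that any two solutions on the same filtered space with the same $W$ are indistinguishable.

\begin{theorem}\label{thm:strong}
Let $H\in(1,\infty)\setminus\Z$, $d\ge1$, and $b\in L_\infty C^\alpha$, where
\begin{equation}\label{eq:new}
\alpha>\max\Big(\frac12,\,1-\frac1H\Big).
\end{equation}
Then \eqref{eq:main} has a strong solution and pathwise uniqueness holds.
\end{theorem}

\begin{theorem}\label{thm:weak}
Let $H\in(1/2,\infty)\setminus\Z$, $d\ge1$, and $b\in L_\infty C^\alpha$, where $\alpha\in(0,1)$ and
\begin{equation}\label{eq:sub}
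\alpha>1-\frac1H .
\end{equation}
Then \eqref{eq:main} has a weak solution and the law of $(X,W)$ is unique. If $d=1$, the solution is strong and pathwise uniqueness holds.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $H\in(1,\infty)\setminus\Z$ and $x_0=0$.
\begin{enumerate}
\item[(i)] If $0<\alpha<1-1/H$, then in every dimension both uniqueness in law and pathwise uniqueness fail for some time-independent $b\in C^\alpha$.
\item[(ii)] If $0<\alpha<1/2$, then pathwise uniqueness fails for some $b\in L_\infty C^\alpha$ in every dimension $d\ge2$, and for some time-independent $b\in C^\alpha$ in every dimension $d\geq3$.
\end{enumerate}
\end{theorem}

For $H>1$ the thresholds for weak and for strong well-posedness in $L_\infty C^\alpha$ are thus determined in every dimension. They are the same for time-independent drifts, with one possible exception: we do not decide pathwise uniqueness for such drifts when $d=2$, $H<2$, and $1-1/H<\alpha<1/2$. We also do not treat the cases of equality in \eqref{eq:new} and \eqref{eq:sub}, or path-by-path uniqueness.

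To our knowledge, \eqref{eq:old} was the best available condition for strong well-posedness when $H>1$. Galeati and Gerencs\'er \cite{GG} reach the scaling threshold for drifts in $L_qC^\alpha$ with $q\le2$, but for bounded drifts their condition is again \eqref{eq:old}. So is the one obtained by PDE methods for half-integer $H$ in \cite{CdR1,CHM}, where the drift may also depend on the derivatives of the noise. For integrated Brownian motion, $H=3/2$, Theorem \ref{thm:strong} lowers the exponent from $2/3$ to $1/2$.

Weak well-posedness under \eqref{eq:sub} was conjectured in \cite[Section 2.3]{G} and was known for half-integer $H$ \cite{CM}. Theorem \ref{thm:weak} proves the conjecture for all $H>1$. For non-Markovian noise, generalised couplings have given weak uniqueness beyond \eqref{eq:old} when $H<1/2$ \cite{BM}, and for bounded drifts when $1/2<H<(1+\sqrt5)/4$ \cite{BLL}. Remark \ref{rem:bounded} extends the latter result to all $H\in(1/2,1)$.

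Theorem \ref{thm:sharp} is included to complete the picture. Part (i) is the Peano example of \cite{CdR2,GG}. The time-dependent case of (ii) is essentially due to Hess-Childs and Rowan \cite{HR}, whose random drifts separate trajectories for any Lipschitz driving path. We give a short version of their construction which also yields time-independent drifts.

The proof of Theorem \ref{thm:strong} rests on the velocity averaging effect of kinetic theory \cite{GLPS}. Related cancellations along trajectories are used in \cite{CJ} for Newton's equations and in \cite{CHR} for random vector fields. We combine this effect with the delayed martingale decomposition behind stochastic sewing \cite{Le,G}, and conclude by Young integration as in \cite{CG,GG}. Theorem \ref{thm:weak} comes from a parametrix argument on path space. It freezes the drift along a flow as in \cite{CM} and uses Gaussian weights as in \cite{BK}. The tools are collected in Section \ref{sec:prep}, and the three theorems are proved in Sections \ref{sec:strong}--\ref{sec:sharp}.

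\begin{remark}
Here is a heuristic for \eqref{eq:new}. For uniqueness, integration along the solution should gain $1-\alpha$ derivatives. Local nondeterminism alone gains $1/(2H)$, which gives \eqref{eq:old}. For $H>1$, however, the solution also has a random \emph{velocity}. For a standard Gaussian vector $v$ and large $\xi$ one has $\E|\int_0^1e^{i\xi\cdot vt}dt|^2\approx|\xi|^{-1}$. This is a gain of half a derivative, whatever $H$ is. Near $t=0$ the spread of the velocity is only $t^{H-1}$, and this caps the gain at $1/H$.
\end{remark}

\section{Preparations}\label{sec:prep}

\subsection{Notation and basics}\label{sec:basics}

Throughout this section $H>1/2$, $\alpha\in(0,1)$, and \eqref{eq:sub} holds, that is,
\[
\kappa:=1+\alpha H-H>0 .
\]
We write $\E^s=\E(\,\cdot\,|\F_s)$ and $\|\cdot\|_p$ for the norm of $L_p(\Omega)$. Fix $M>0$ with $[b]_\alpha\le M$. The constants in $\lesssim$, and those called $N$, depend on $H,\alpha,d,M$ and on the auxiliary exponents, but \emph{not} on $\|b\|_\infty$. Further dependence is shown by a subscript. The $p$-variation of a path $A$ on an interval $I$ is $[A]_{p,I}$.

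With $K(t)=c_Ht^{H-1/2}$ and a suitable $c_H>0$, one has $B^H=\bar B+B$, where $B_t=\int_0^tK(t-r)\,dW_r$ and $\bar B$ is a continuous process determined by $W|_{(-\infty,0]}$; see \cite[Section 2.1]{G}. Take regular conditional laws given $W|_{(-\infty,0]}$, subtract $x_0+\bar B$ from $X$, and replace $b$ by $b(t,\cdot+x_0+\bar B_t)$. This reduces all uniqueness claims to the equation
\begin{equation}\label{eq:red}
X_t=\varphi_t+B_t,\qquad \varphi_t=\int_0^tb(r,X_r)\,dr .
\end{equation}
For $t\ge s$ put $B^s_t=B_t-\E^sB_t=\int_s^tK(t-r)\,dW_r$. The process $B^s$ is independent of $\F_s$.

Fix a real Schwartz function $\psi$ whose Fourier transform equals $1$ on $\{|\xi|\le1\}$ and vanishes outside $\{|\xi|\le2\}$. Let $b_L$ be the spatial convolution of $b$ with $L^{-d}\psi(\cdot/L)$. Then
\begin{equation}\label{eq:moll}
[b_L]_\alpha\lesssim1,\qquad\|b-b_L\|_\infty\lesssim L^\alpha,\qquad\|\nabla^kb_L\|_\infty\lesssim_kL^{\alpha-k}\quad(k\ge1).
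\end{equation}
Let $\cA_\ell$ be the set of Borel functions $f:[0,1]\times\R^d\to[-1,1]$ such that each $f(t,\cdot)$ is continuous and has Fourier support in $\{1/(2\ell)\le|\xi|\le2/\ell\}$. We use three standard facts.
\begin{enumerate}
\item[(A1)] The components of $b_\ell-b_{2\ell}$ belong to $N\ell^\alpha\cA_\ell$.
\item[(A2)] If $f\in\cA_\ell$, then $\partial_jf\in N\ell^{-1}\cA_\ell$.
\item[(A3)] If $f\in\cA_\ell$ and $k\ge1$, then $f=\ell^{2k}\Delta^kg$ with $\|g\|_\infty\lesssim_k1$.
\end{enumerate}

The existence claims are routine. The solutions of \eqref{eq:main} with drifts $b_{1/n}$ have uniformly Lipschitz drift parts. They are therefore tight, and every limit point is a weak solution. The same applies to pairs of such solutions. So if pathwise uniqueness holds, they converge in probability to a strong solution by \cite[Lemma 1.1]{GK}. It remains to prove uniqueness.

A constant shift of the future of $B$ can be produced by a Cameron--Martin shift of $W$. We need the fact that shifts produced on disjoint intervals are almost orthogonal.

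\begin{lemma}\label{lem:CM}
For $0\le s<t\le1$ there is $g_{s,t}\in L_2[0,1]$, vanishing on $[0,s]$, such that $K*g_{s,t}=1$ on $[t,1]$. Moreover, uniformly in $n$, in $0\le s_0<\dots<s_n\le1$, and in $a\in\R^n$,
\begin{equation}\label{eq:bessel}
\Big\|\sum_{i=1}^na_ig_{s_{i-1},s_i}\Big\|_{L_2}^2\lesssim\sum_{i=1}^na_i^2(s_i-s_{i-1})^{-2H}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $k>H+1/2$. For smooth $h$ vanishing on $(-\infty,0]$, the function
\begin{equation}\label{eq:inv}
(K^{-1}h)(t)=c\int_0^t(t-r)^{k-H-3/2}h^{(k)}(r)\,dr
\end{equation}
satisfies $K*K^{-1}h=h$ for a suitable constant $c$. Fix a smooth $\eta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $g=K^{-1}\eta$, extended by zero to negative times. Integrating by parts $k-1$ times when $t\ge2$, we get $|g(t)|\lesssim(1+|t|)^{-H-1/2}$.

With $\delta=t-s$ put $g_{s,t}(r)=\delta^{-H-1/2}g((r-s)/\delta)$, so that $K*g_{s,t}=\eta((\cdot-s)/\delta)$. Let $\phi\in L_2[0,1]$ and let $\phi^*$ be its Hardy--Littlewood maximal function. Since $H+1/2>1$, we have $|\langle g_{s,t},\phi\rangle|\lesssim\delta^{1/2-H}\phi^*(x)$ for every $x\in[s,t]$. Hence
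\[
\sum_i(s_i-s_{i-1})^{2H}\langle g_{s_{i-1},s_i},\phi\rangle^2\lesssim\int_0^1(\phi^*)^2\lesssim\|\phi\|_{L_2}^2,
\]
which is the dual form of \eqref{eq:bessel}.
\end{proof}

\subsection{A gradient bound}

In this subsection $b$ is smooth in $x$, with bounded derivatives of all orders. Fix $T\in(0,1]$ and $F\in C_b^\infty(\R^d)$. For $s\le T$ and $w\in C([s,T];\R^d)$ set
\[
U_s(w)=F(y_T),\qquad\text{where}\quad y_t=w_t+\int_s^tb(r,y_r)\,dr .
\]
The maps $U_s$ are twice Fr\'echet differentiable, with derivatives bounded uniformly in $s$. Let $\partial U_s(w)$ be the gradient at $0$ of $\R^d\ni x\mapsto U_s(w+x)$. For bounded measurable $a$ and $A_r=\int_s^ra_u\,du$, differentiating $r\mapsto U_r(w+A_r)$ gives the Alekseev--Gr\"obner formula
\begin{equation}\label{eq:AG}
U_s(w)=F(w_T+A_T)+\int_s^T\big(b(r,w_r+A_r)-a_r\big)\cdot\partial U_r(w+A_r)\,dr .
\end{equation}
In the next lemma the constant depends on $b$ only through $M$.

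\begin{lemma}\label{lem:grad}
For all $s\le T$ and deterministic $w$, one has $|\E\,\partial U_s(w+B^s)|\lesssim\|\nabla F\|_\infty$.
\end{lemma}

\begin{proof}
We work on Wiener space and write $W(g)=\int_0^1g\cdot dW$. A \emph{configuration} of length $n\ge0$ consists of:
\begin{itemize}
\item times $0\le s_0<\dots<s_n\le T$ and indices $j_1,\dots,j_n,j\in\{1,\dots,d\}$;
\item an $\F_{s_n}$-measurable random path $w\in C([s_n,T];\R^d)$;
\item an $\F_{s_n}$-measurable random variable $\Pi$ with $|\Pi|\le\prod_{i=1}^n|B^{s_{i-1}}_{s_i}|^\alpha$.
\end{itemize}
Put $\delta_i=s_i-s_{i-1}$ and $g_i=g_{s_{i-1},s_i}e_{j_i}$. Let $G$ be the Wick product of $W(g_1),\dots,W(g_n)$, with $G=1$ if $n=0$. The \emph{value} of the configuration is
\[
V=\E\big[\Pi\,G\,\partial_jU_{s_n}(w+B^{s_n})\big].
\]

By independence, $\|\Pi\|_2\le\prod_i(N\delta_i^{\alpha H})$. By \eqref{eq:bessel}, the linear map $S:\R^n\to L_2$ with $Se_i=\delta_i^Hg_i$ has norm at most $N$. Therefore
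\[
\|G\|_2^2\prod_i\delta_i^{2H}=n!\,\big\|S^{\otimes n}\operatorname{Sym}(e_1\otimes\dots\otimes e_n)\big\|^2\le N^{2n}.
\]
So there is a constant $N_0$, independent of $n$, such that
\[
\E|\Pi G|\le P:=\prod_{i=1}^n\big(N_0\delta_i^{\kappa-1}\big).
\]
For $\lambda>0$ let $\mathcal S$ be the supremum of $e^{-\lambda(T-s_n)}|V|/P$ over all configurations of all lengths. It is finite because $\partial U$ is bounded.

Fix a configuration and write $s=s_n$. Let $y$ solve $y_t=w_t+\int_s^tb(r,y_r)\,dr$ and take $a_r=b(r,y_r)$, so that $a$ is $\F_s$-measurable. Differentiate \eqref{eq:AG} in the constant direction $e_j$ \emph{with $a$ held fixed}, and evaluate at $w+B^s$. This gives
\[
\partial_jU_s(w+B^s)=\partial_jF(y_T+B^s_T)+\int_s^T\partial_j\Theta_r(w+B^s)\,dr,
\]
where $\Theta_r(\tilde w)=(b(r,\tilde w_r+A_r)-a_r)\cdot\partial U_r(\tilde w+A_r)$.

The functional $\Theta_r$ depends only on $\tilde w|_{[r,T]}$. Hence $\partial_j\Theta_r(w+B^s)$ is the Malliavin derivative of $\Theta_r(w+B^s)$ in the direction $g=g_{s,r}e_j$. This derivative does not act on the $\F_s$-measurable objects $w,a,\Pi$. Gaussian integration by parts gives
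\[
\E\big[\Pi G\,\partial_j\Theta_r(w+B^s)\big]=\E\big[\Pi G_r\,\Theta_r(w+B^s)\big],
\]
where $G_r=GW(g)-D_gG$ is the Wick product of $W(g_1),\dots,W(g_n),W(g)$. Furthermore,
\[
\Theta_r(w+B^s)=\big(b(r,y_r+B^s_r)-b(r,y_r)\big)\cdot\partial U_r\big(w+A_r+\E^rB^s+B^r\big).
\]
The first factor is $\F_r$-measurable and bounded by $M|B^s_r|^\alpha$. Thus $\E[\Pi G_r\Theta_r(w+B^s)]$ is $M$ times a sum of $d$ values of configurations with times $s_0,\dots,s_n,r$. Consequently
\[
|V|\le P\|\nabla F\|_\infty+dM\int_s^T\mathcal S\,e^{\lambda(T-r)}PN_0(r-s)^{\kappa-1}\,dr,
\]
and so $\mathcal S\le\|\nabla F\|_\infty+dMN_0\Gamma(\kappa)\lambda^{-\kappa}\mathcal S$. For large $\lambda$ this gives $\mathcal S\le2\|\nabla F\|_\infty$. The claim is the case $n=0$, $\Pi=1$.
\end{proof}

\subsection{Girsanov's theorem at a fixed time}

In the rest of Section \ref{sec:prep}, $b\in L_\infty C^\alpha$ and $X=\varphi+B$ is any weak solution of \eqref{eq:red}. The laws of $X$ and $B$ may be mutually singular. Nevertheless, the drift accumulated up to a \emph{fixed} time can be removed by a change of measure. The resulting bound is in the spirit of the shift Harnack inequalities of \cite{Wang}.

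\begin{lemma}\label{lem:girs}
Let $s\in[1/4,1]$ and $q>1$. There is a deterministic $\bar x\in\R^d$ such that for all $x,v\in\R^d$ with $|x|,|v|\le1$ and all Borel $\Psi:C([s,1];\R^d)\to[0,\infty)$,
\[
\E\,\Psi(\varphi_s+B)\lesssim_q\Big(\E\,\Psi\big(\bar x+x+v(\cdot-s)+B\big)^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
For $k\ge0$ let $\delta_k=2^{-k}s$ and $s_k=s-\delta_k$. Put $L=\delta_k^H$ and let $\pi^k$ solve
\[
\pi^k_t=\varphi_{s_k}+\int_{s_k}^tb_{L}(r,\pi^k_r+\E^{s_k}B_r)\,dr,\qquad t\in[s_k,s].
\]
Then $\pi^k$ is $\F_{s_k}$-measurable, and $\bar x:=\pi^0_s$ is deterministic. By \eqref{eq:moll},
\[
|\dot\varphi_r-\dot\pi^k_r|\lesssim|B^{s_k}_r|^\alpha+L^\alpha+L^{\alpha-1}|\varphi_r-\pi^k_r| .
\]
Since $\delta_kL^{\alpha-1}=\delta_k^\kappa\le1$, Gronwall's lemma gives
\[
|\varphi_s-\pi^k_s|\lesssim\delta_k^{H+\kappa}(1+R_k^\alpha),\qquad R_k:=\delta_k^{-H}\sup_{r\in[s_k,s]}|B^{s_k}_r| .
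\]
The $R_k$ all have the same law, which has Gaussian tails. In particular $\pi^k_s\to\varphi_s$ almost surely.

Let $\bar g=K^{-1}h$ with $h(t)=(x+v(t-s))\eta(4t)$. By \eqref{eq:inv}, $|\bar g|\lesssim1$ on $[0,1]$. The process
\[
g=\sum_{k\ge1}(\pi^k_s-\pi^{k-1}_s)\,g_{s_k,s_{k+1}}-\bar g
\]
is progressively measurable, and for $t\in[s,1]$ we have $(K*g)(t)=\varphi_s-\bar x-x-v(t-s)$. By Lemma \ref{lem:CM},
\[
\|g\|_{L_2[0,1]}\lesssim\sum_{k\ge0}2^{-k\kappa}(1+R_k^\alpha).
\]
As $\alpha<1$, Jensen's inequality gives $\E\exp(\lambda\|g\|_{L_2}^2)\lesssim_\lambda1$ for every $\lambda>0$.

By Girsanov's theorem, $W+\int_0^\cdot g_r\,dr$ is therefore a Brownian motion under an equivalent measure $\mathbb Q$, and $d\PP/d\mathbb Q$ has uniformly bounded moments of every order. On $[s,1]$ we have $\varphi_s+B=\bar x+x+v(\cdot-s)+\tilde B$, where $\tilde B=B+K*g$ has under $\mathbb Q$ the law of $B$. H\"older's inequality concludes the proof.
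\end{proof}

\subsection{Velocity averaging for regularised flows}

In the rest of Section \ref{sec:prep}, $H>1$ and \eqref{eq:new} holds. Fix $\theta\in(1-\alpha,1/H)$ and put $\rho=\theta+\alpha-1>0$. Let $\eps>0$ be any number with
\[
5\eps<\rho,\qquad4\eps<\alpha-\tfrac12,\qquad\theta H<1-\eps,
\]
and put $\nu=\frac12-\eps$. To a wavelength $\ell\in(0,1]$ we attach the smoothing scale $L=\ell^{1-\eps}$ and the time scale $\tau=\ell^\theta$. Then
\begin{equation}\label{eq:scales}
\tau L^{\alpha-1}\le\ell^\rho,\qquad\tau^H\ge L .
\end{equation}
Thus over a time $\tau$ the flow of $b_L$ is nearly an isometry, while the noise spreads over a distance at least of order $L$. The estimates below are trivial for $\ell$ bounded away from $0$, so in the proofs we assume that $\ell$ is small.

\begin{lemma}\label{lem:phase}
Let $0<t-s\le2\tau$, $w\in C([s,t];\R^d)$, and $h\in C([s,t];[-1,1])$ with $h_t=1$. For $z\in\R^d$ let
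\[
Y_r(z)=w_r+h_rz+\int_s^rb_L(u,Y_u(z))\,du,\qquad r\in[s,t].
\]
Then $\|\nabla^kY_r\|_\infty\lesssim_kL^{1-k}$ for $k\ge1$. If $f\in\cA_\ell$ and $\|\nabla^km\|_{L_1(\R^d)}\lesssim_kL^{-k}$ for all $k\ge0$, then
\[
\Big|\int_{\R^d}f(t,Y_t(z))\,m(z)\,dz\Big|\lesssim\ell .
\]
\end{lemma}

\begin{proof}
The map $\tilde Y_r(z)=L^{-1}Y_r(Lz)$ solves an equation of the same form, with drift $\beta=L^{-1}b_L(\cdot,L\,\cdot)$. By \eqref{eq:moll} and \eqref{eq:scales}, $\int_s^t\|\nabla^k\beta(u,\cdot)\|_\infty\,du\lesssim_k\ell^\rho$ for $k\geq1$. Differentiating the equation and using Gronwall's lemma inductively, we get $\|\nabla^k\tilde Y_r\|_\infty\lesssim_k1$ for $k\ge1$ and $\|\nabla\tilde Y_t-\mathrm{Id}\|_\infty\lesssim\ell^\rho$.

So $\tilde Y_t$ is a diffeomorphism of $\R^d$, and the derivatives of its inverse are also $\lesssim_k1$. After a change of variables the integral becomes $\int f(t,Ly)\tilde m(y)\,dy$, with $\|\nabla^k\tilde m\|_{L_1}\lesssim_k1$ for all $k\ge0$. By (A3) and integration by parts it is $\lesssim_k(\ell/L)^{2k}=\ell^{2k\eps}$. Take $k\ge1/(2\eps)$.
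\end{proof}

\begin{lemma}\label{lem:Y}
Let $f\in\cA_\ell$, $1/4\le s<t\le1$, and $t-s\le2\tau$. Let $Y$ solve
\begin{equation}\label{eq:Y}
Y_r=\varphi_s+B_r+\int_s^rb_L(u,Y_u)\,du,\qquad r\in[s,t].
\end{equation}
Then
\begin{enumerate}
\item[(i)] $\big\|\int_s^tf(r,Y_r)\,dr\big\|_2\lesssim\ell^\nu(t-s)^{1/2}$;
\item[(ii)] $|\E^sf(r,Y_r)|\lesssim\ell$ for $s+\tau/2\le r\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a continuous path $w$ and define
\[
\Phi_r(x,v)=x+v(r-s)+w_r+\int_s^rb_L(u,\Phi_u(x,v))\,du,\qquad T(x,v)=\int_s^tf(r,\Phi_r(x,v))\,dr .
\]
We claim that, uniformly in $w$,
\begin{equation}\label{eq:xray}
\int_{|x|\le1}\int_{|v|\le1}|T(x,v)|^2\,dv\,dx\lesssim L(t-s).
\end{equation}

By Gronwall's lemma, $|\Phi_r(x,v)-\Phi_r(0,0)|\le N$ for $|x|,|v|\le1$. Fix a nonnegative $\chi\in C_c^\infty(\R^d)$ equal to $1$ on the ball of radius $N+1$. Put $\chi_r=\chi(\cdot-\Phi_r(0,0))$ and $f_r=\chi_rf(r,\cdot)$. Introduce
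\[
J_r=\det\nabla_x\Phi_r=\exp\int_s^r\dv b_L(u,\Phi_u)\,du,\qquad\tilde T_u=\int_s^uJ_r^{1/2}f_r(\Phi_r)\,dr .
\]
For $|x|,|v|\le1$ we have $T=\int_s^tJ_r^{-1/2}\,d\tilde T_r$. Also $J_r^{-1/2}\lesssim1$ and $|\frac{d}{dr}J_r^{-1/2}|\lesssim L^{\alpha-1}$. Integration by parts gives
\[
|T|\lesssim|\tilde T_t|+L^{\alpha-1}\int_s^t|\tilde T_u|\,du .
\]
By \eqref{eq:scales} and Minkowski's inequality, \eqref{eq:xray} follows once we show that
\begin{equation}\label{eq:xray2}
\int_{\R^d}\int_{\R^d}\chi(v)|\tilde T_u(x,v)|^2\,dx\,dv\lesssim L(t-s),\qquad u\in[s,t].
\end{equation}

Expand the square. For times $r<r'$, substitute $y=\Phi_r(x,v)$ for $x$. The left-hand side of \eqref{eq:xray2} becomes
\[
2\iint_{s<r<r'<u}\int_{\R^d}f_r(y)\,Q_{r,r'}(y)\,dy\,dr\,dr',\qquad
Q_{r,r'}(y)=\int\chi(v)\Big(\frac{J_{r'}}{J_r}\Big)^{1/2}f_{r'}(\Phi_{r'})\,dv .
\]
Clearly $\|f_r\|_{L_1}\lesssim1$ and $|Q_{r,r'}|\lesssim1$.

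Suppose that $\sigma:=r'-r\ge L$. For fixed $y$, regard $(\Phi_a)_{a\in[r,r']}$ as a function of $z=\sigma v$. It is a flow as in Lemma \ref{lem:phase}, with $h_a=(a-r)/\sigma$. Moreover $Q_{r,r'}(y)=\int f(r',\Phi_{r'})\,m(z)\,dz$, where
\[
m(z)=\sigma^{-d}\chi(z/\sigma)\,\chi_{r'}(\Phi_{r'})\exp\Big(\frac12\int_r^{r'}\dv b_L(a,\Phi_a)\,da\Big).
\]
The derivative bounds of Lemma \ref{lem:phase}, together with \eqref{eq:moll}, \eqref{eq:scales} and $\sigma\ge L$, give $\|\nabla^km\|_{L_1}\lesssim_kL^{-k}$. Hence $|Q_{r,r'}|\lesssim\ell$ in this case. The left-hand side of \eqref{eq:xray2} is thus $\lesssim L(t-s)+\ell(t-s)^2$, which proves \eqref{eq:xray2} and \eqref{eq:xray}.

Now $|\int_s^tf(r,Y_r)dr|^2$ is a Borel function of $(\varphi_s+B)|_{[s,1]}$. Apply Lemma \ref{lem:girs} with $q=1/(1-\eps)$, raise the inequality to the power $q$, and average over $x$ and $v$. Using $|T|\le t-s$ and \eqref{eq:xray} with $w=\bar x+B$, we obtain
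\[
\Big\|\int_s^tf(r,Y_r)\,dr\Big\|_2^{2q}\lesssim(t-s)^{2q-1}L\le(t-s)^qL .
\]
Since $L^{1/q}\le\ell^{2\nu}$, this proves (i).

(ii) For $u\in[s,r]$ write $B^s_u=h_uB^s_r+\hat B_u$, where $h_u=\E(B^s_u\cdot B^s_r)/\E|B^s_r|^2$. Then $|h|\le1$, $h_r=1$, and $B^s_r$ is independent of $(\F_s,\hat B)$. The vector $B^s_r$ is an isotropic Gaussian with standard deviation $\gtrsim\tau^H\ge L$. Condition on $\F_s$ and $\hat B$, and apply Lemma \ref{lem:phase} with $m$ the density of $B^s_r$.
\end{proof}

\subsection{Averaging along solutions}

We transfer Lemma \ref{lem:Y} to $X$ by a bootstrap. The difference $X-Y$ is driven by the high frequencies of $b$, and these are themselves averaged along $X$.

\begin{lemma}\label{lem:X}
Let $\ell\in(0,1]$, $f\in\cA_\ell$, $1/4\le s<t\le1$, and $t-s\le2\tau$. Then
\begin{align}
\Big\|\int_s^tf(r,X_r)\,dr\Big\|_2&\lesssim\ell^\nu(t-s)^{1/2},\label{eq:loc}\\
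\Big\|\E^s\int_u^tf(r,X_r)\,dr\Big\|_1&\lesssim\tau\ell^{1/2}\qquad\text{if }s+\tau/2\le u\le t.\label{eq:mean}
\end{align}
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:loc} holds for all admissible $\ell,f,s,t$ with some $\mu\in[0,\nu]$ in place of $\nu$. This is trivially true for $\mu=0$. Let $Y$ be given by \eqref{eq:Y} and put $D=X-Y$. Then
\[
D_r=\int_s^r\big(b_L(a,X_a)-b_L(a,Y_a)\big)\,da+R_r,\qquad R_r=\int_s^r(b-b_L)(a,X_a)\,da .
\]
We have $b-b_L=\sum_{j\ge1}(b_{\ell_j}-b_{2\ell_j})$ with $\ell_j=2^{-j}L$. An interval $[r,r']\subset[s,t]$ splits into $\lceil2^{j\theta}\rceil$ equal parts of length at most $2\ell_j^\theta$. By (A1), the hypothesis, and $\theta/2<\alpha$,
\[
\|R_{r'}-R_r\|_2\lesssim\sum_{j\ge1}\ell_j^{\alpha+\mu}2^{j\theta/2}(r'-r)^{1/2}\lesssim L^{\alpha+\mu}(r'-r)^{1/2}.
\]
Gronwall's lemma and \eqref{eq:scales} give $\|D_r\|_2\lesssim L^{\alpha+\mu}\tau^{1/2}$. Inserting this into the equation for $D$, we get
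\begin{equation}\label{eq:D}
\|D_{r'}-D_r\|_2\lesssim L^{\alpha+\mu}(r'-r)^{1/2},\qquad D_s=0 .
\end{equation}
Note that $L^{\alpha+\mu}\le\ell^{\alpha+\mu-3\eps/2}$. By (A2),
\[
\Big\|\int_s^t\big(f(r,X_r)-f(r,Y_r)\big)\,dr\Big\|_2\lesssim\tau\ell^{-1}L^{\alpha+\mu}(t-s)^{1/2}\le\ell^{\mu+\rho/2}(t-s)^{1/2}.
\]
With Lemma \ref{lem:Y}(i), this improves $\mu$ to $\min(\nu,\mu+\rho/2)$. After finitely many steps we obtain \eqref{eq:loc}, and with it \eqref{eq:D} for $\mu=\nu$.

By Lemma \ref{lem:Y}(ii), for \eqref{eq:mean} it suffices to bound the $L_1(\Omega)$ norm of
\[
\int_u^t\big(f(r,X_r)-f(r,Y_r)\big)\,dr=\int_u^tD_r\cdot dA_r+O\Big(\ell^{-2}\int_u^t|D_r|^2\,dr\Big),
\]
where $A_r=\int_u^r\nabla f(a,X_a)\,da$. By \eqref{eq:D}, the expectation of the error term is
\[
\lesssim\ell^{-2}\tau^2L^{2\alpha+2\nu}\le\tau\ell^{\alpha+\rho-5\eps}\le\tau\ell^{1/2}.
\]
For the main term, (A2) and \eqref{eq:loc} give $\|A_{r'}-A_r\|_2\lesssim\ell^{-1}\min(\ell^\nu(r'-r)^{1/2},\,r'-r)$. Let $S_n$ be the left-point Riemann sum of $\int_u^tD\cdot dA$ over $2^n$ equal intervals. Then $S_{n+1}-S_n$ is a sum of $2^n$ products of an increment of $D$ and an increment of $A$, each over an interval of length at most $2^{-n}\tau$. By the Cauchy--Schwarz inequality,
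\[
\|S_0\|_1+\sum_{n\ge0}\|S_{n+1}-S_n\|_1\lesssim\tau L^{\alpha+\nu}\ell^{-1}\sum_{n\ge0}\min(\ell^\nu,2^{-n/2})\lesssim\tau\ell^{\alpha-4\eps}\le\tau\ell^{1/2}.\qedhere
\]
\end{proof}

The main estimate of the paper is the following.

\begin{proposition}\label{prop:key}
For every $0<\gamma<\min(1/2,1/H)$ there is $p\in(1,2)$ such that, for all $\ell>0$ and $f\in\cA_\ell$, the process $A_t=\int_0^tf(r,X_r)\,dr$ satisfies
\[
\E[A]_{p,[0,1]}\lesssim\ell^\gamma .
\]
\end{proposition}

\begin{proof}
Choose $\eps$ so small that $\nu>\gamma$. We first treat the interval $I_0=[1/2,1]$, and may assume that $\ell$ is small. Let $A_I$ be the increment of $A$ over $I$. Put $V_n=(\sum_I|A_I|^2)^{1/2}$, where the sum is over the dyadic intervals $I\subset I_0$ of length $2^{-n}$. We claim that
\begin{equation}\label{eq:Vn}
\E V_n\lesssim\min(\ell^\nu,2^{-n/2}).
\end{equation}
The second bound is trivial, and the first follows from \eqref{eq:loc} if $2^{-n}\le\tau$.

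If $2^{-n}>\tau$, let $\delta$ be the power of $2$ in $(\tau/2,\tau]$ and split $I_0$ into the blocks $I^j=[j\delta,(j+1)\delta]$. Write $A_{I^j}=M_j+R_j$ with $R_j=\E^{(j-1)\delta}A_{I^j}$. By \eqref{eq:mean}, $\sum_j\E|R_j|\lesssim\ell^{1/2}$. The variables $M_j$ and $M_{j'}$ are orthogonal if $|j-j'|\ge2$. So \eqref{eq:loc} gives $\|\sum_{I^j\subset I}M_j\|_2^2\lesssim\ell^{2\nu}|I|$. Therefore
\[
\E V_n\le\Big(\sum_I\Big\|\sum_{I^j\subset I}M_j\Big\|_2^2\Big)^{1/2}+\sum_j\E|R_j|\lesssim\ell^\nu,
\]
which proves \eqref{eq:Vn}.

Every interval with dyadic endpoints is a union of non-overlapping dyadic intervals, with at most two of each length. Minkowski's inequality then gives the Rademacher--Menshov bound $[A]_{2,I_0}\le\sqrt2\sum_nV_n$. Hence $\E[A]_{2,I_0}\lesssim\ell^\nu\log(2/\ell)$. Since $[A]_{1,I_0}\le1$, H\"older's inequality gives $[A]_{p,I_0}\le[A]_{2,I_0}^{2-2/p}$ for $p\in(1,2)$. For $p$ close enough to $2$, Jensen's inequality yields
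\begin{equation}\label{eq:half}
\E[A]_{p,[1/2,1]}\lesssim\ell^\gamma\qquad\text{for all }\ell>0 .
\end{equation}

It remains to rescale. For $\lambda\in(0,1]$ the process $\lambda^{-H}X_{\lambda t}$ is a weak solution of \eqref{eq:red} with drift $\lambda^{1-H}b(\lambda t,\lambda^Hx)$. The seminorm of this drift is at most $\lambda^\kappa M\le M$. Also $f(\lambda t,\lambda^Hx)\in\cA_{\ell\lambda^{-H}}$. Our constants do not depend on the supremum of the drift, so \eqref{eq:half} gives
\[
\E[A]_{p,[\lambda/2,\lambda]}\lesssim\lambda^{1-H\gamma}\ell^\gamma .
\]
Since $H\gamma<1$, we can sum over $\lambda=2^{-n}$, $n\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thm:strong}}\label{sec:strong}

By Section \ref{sec:basics} it suffices to prove pathwise uniqueness for \eqref{eq:red}. Let $X$ and $\tilde X$ be two solutions and put $Z=\tilde X-X$. By \eqref{eq:new} we can choose $\gamma$ with $1-\alpha<\gamma<\min(1/2,1/H)$. Let $p<2$ be given by Proposition \ref{prop:key}.

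Write $b=b_1+\sum_{k\ge1}\beta_k$, where $\beta_k=b_{2^{-k}}-b_{2^{1-k}}$. For multi-indices $\mu$, including $\mu=0$, set
\[
A^{k,\mu}_t=\int_0^t\partial^\mu\beta_k(r,X_r)\,dr,\qquad\tilde A^k_t=\int_0^t\beta_k(r,\tilde X_r)\,dr,
\]
and for an interval $I$ set
\[
\Xi(I)=\sum_{k\ge1}2^k\Big([\tilde A^k]_{p,I}+\sum_\mu\frac{(1+|\mu|)2^{-k|\mu|}}{\mu!}[A^{k,\mu}]_{p,I}\Big).
\]
By (A1), (A2), and Proposition \ref{prop:key}, $\E[A^{k,\mu}]_{p,[0,1]}\lesssim N^{|\mu|}2^{k(|\mu|-\alpha-\gamma)}$ and $\E[\tilde A^k]_{p,[0,1]}\lesssim2^{-k(\alpha+\gamma)}$. Since $\alpha+\gamma>1$, we get $\E\,\Xi([0,1])<\infty$.

Fix an outcome with $\Xi([0,1])<\infty$. Each path appearing in $\Xi$ is Lipschitz. By dominated convergence, $\Xi([s,t])\to0$ as $t\downarrow s$, for every $s$.

Suppose that $Z$ is not identically zero, and let $s=\inf\{t:Z_t\ne0\}$. Take $t>s$ and put $I=[s,t]$ and $z=[Z]_{p,I}$. Then $0<z<\infty$. Since $Z_s=0$, we have $|Z|\le z$ on $I$ and $[Z^\mu]_{p,I}\le|\mu|z^{|\mu|}$. On $I$,
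\[
Z=\int_s^\cdot\big(b_1(r,\tilde X_r)-b_1(r,X_r)\big)\,dr+\sum_{k\ge1}Z^{(k)},\qquad Z^{(k)}=\int_s^\cdot\big(\beta_k(r,\tilde X_r)-\beta_k(r,X_r)\big)\,dr .
\]
The first term has $p$-variation $\lesssim(t-s)z$, because $b_1$ is Lipschitz. If $2^kz>1$, we estimate the two solutions separately:
\[
[Z^{(k)}]_{p,I}\le z\,2^k\big([\tilde A^k]_{p,I}+[A^{k,0}]_{p,I}\big).
\]
If $2^kz\le1$, we expand $\beta_k$ in its Taylor series, which converges uniformly by (A2). This gives
\[
Z^{(k)}=\sum_{|\mu|\ge1}\frac1{\mu!}\int_s^\cdot Z^\mu_r\,dA^{k,\mu}_r .
\]
Young's inequality \cite{Young} states that $[\int_s^\cdot Y\,dA]_{p,I}\lesssim_p[Y]_{p,I}[A]_{p,I}$ if $p<2$ and $Y_s=0$. Hence
\[
[Z^{(k)}]_{p,I}\lesssim\sum_{|\mu|\ge1}\frac{|\mu|z^{|\mu|}}{\mu!}[A^{k,\mu}]_{p,I}\le z\,2^k\sum_{|\mu|\ge1}\frac{|\mu|2^{-k|\mu|}}{\mu!}[A^{k,\mu}]_{p,I}.
\]
Summing over $k$, we obtain $z\lesssim\big(t-s+\Xi([s,t])\big)z$. This is impossible for $t$ close to $s$, so $Z\equiv0$. \qed

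\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

Let $X=\varphi+B$ be a weak solution of \eqref{eq:red}. Fix $0\le s<T\le1$ and $F\in C_b^\infty(\R^d)$. Let $U^n$ be the functional of Lemma \ref{lem:grad} for the drift $b_{1/n}$. Formula \eqref{eq:AG} with $w=\varphi_s+B$ and $a_r=b(r,X_r)$ reads
\[
U^n_s(\varphi_s+B)-F(X_T)=\int_s^T(b_{1/n}-b)(r,X_r)\cdot\partial U^n_r(\varphi_r+B)\,dr .
\]

Take a deterministic $g\in L_2([0,1];\R^d)$ and let $\mathcal E=\exp(W(g)-\frac12\|g\|_{L_2}^2)$. Under the measure $\mathcal E\,d\PP$, the process $W-\int_0^\cdot g_r\,dr$ is an $(\F_t)$-Brownian motion. So under this measure, $(\varphi_r+B)|_{[r,T]}$ is the sum of an $\F_r$-measurable path and a copy of $B^r$ independent of $\F_r$. We may therefore condition on $\F_r$ inside the integral and apply Lemma \ref{lem:grad}, whose constant is uniform in $n$ by \eqref{eq:moll}. For every $\F_s$-measurable $\Gamma$ with $|\Gamma|\le1$ we get
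\begin{equation}\label{eq:weakerr}
\Big|\E\Big[\mathcal E\,\Gamma\big(F(X_T)-U^n_s(\varphi_s+B)\big)\Big]\Big|\lesssim\|\nabla F\|_\infty\,\E\Big[\mathcal E\int_0^1|b-b_{1/n}|(r,X_r)\,dr\Big].
\end{equation}
The right-hand side tends to $0$ as $n\to\infty$.

Let $0=t_0<t_1<\dots<t_k\le1$. We show by induction on $k$ that the law of $(X_{t_0},\dots,X_{t_k},W)$ is the same for all weak solutions. The case $k=0$ is trivial. For the inductive step, use \eqref{eq:weakerr} with $s=t_{k-1}$, $T=t_k$, and $\Gamma$ a bounded function of $X_{t_0},\dots,X_{t_{k-1}}$. It exhibits $\E[\mathcal E\,\Gamma F(X_{t_k})]$ as a limit of expectations of fixed functions of $(X_{t_0},\dots,X_{t_{k-1}},W)$. By the induction hypothesis this limit does not depend on the solution. The exponentials $\mathcal E$ span a dense subspace of the square integrable functionals of $W|_{[0,1]}$, so the step is complete. Hence the law of $(X,W)$ is unique.

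For $d=1$ we use a classical argument. Let $X=\varphi+B$ and $\tilde X=\tilde\varphi+B$ be solutions on the same filtered space. The Lipschitz function $\max(\varphi,\tilde\varphi)$ has derivative $b(t,\max(X_t,\tilde X_t))$ almost everywhere. So $\max(X,\tilde X)$ is also a solution. It has the same law as $X$ and as $\tilde X$, and it dominates both, so $X=\tilde X$. The existence claims follow from Section \ref{sec:basics}. \qed

\begin{remark}\label{rem:bounded}
If $H\in(1/2,1)$, the uniqueness claims of Theorem \ref{thm:weak} hold for every bounded measurable $b$. Indeed, \eqref{eq:moll} and the proofs of Lemmas \ref{lem:grad} and \ref{lem:girs} remain valid for $\alpha=0$ and $M=2\|b\|_\infty$, since $\kappa=1-H>0$. When $x=v=0$, the proof of Lemma \ref{lem:girs} works for every $s\in(0,1]$ and shows that $X_s$ has a density. Since $b_{1/n}(s,\cdot)\to b(s,\cdot)$ boundedly and almost everywhere, the right-hand side of \eqref{eq:weakerr} still tends to $0$. The rest of the proof is unchanged.
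\end{remark}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Extra coordinates can be given zero drift, so it suffices to treat the lowest dimension in each claim.

\medskip\noindent
(i) Let $d=1$, $b(x)=\operatorname{sgn}(x)\min(|x|,1)^\alpha$, and $\beta=1/(1-\alpha)$. Since $\beta<H$, almost surely $B^H_t=o(t^\beta)$ as $t\to0$. For small $c>0$, the function $ct^\beta$ is therefore a subsolution of $\dot\varphi=b(\varphi+B^H)$ on a random interval of positive length. On this interval the maximal solution is at least $ct^\beta$, and likewise the minimal solution is at most $-ct^\beta$. Both are adapted, being monotone limits of solutions with Lipschitz drifts. They are ordered and distinct, so their laws differ.

\medskip\noindent
(ii) We construct $c\in C^\alpha(\R\times\R^2;\R^2)$ and take $b(t,x)=c(t,x)$ for $d=2$, or $b(x)=(c(x_3,x_1,x_2),1)$ for $d=3$. In both cases the first two coordinates solve
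\begin{equation}\label{eq:clock}
dX_t=c(S_t,X_t)\,dt+d(B^{H,1}_t,B^{H,2}_t),
\end{equation}
where $S_t=t$ or $S_t=t+B^{H,3}_t$, respectively. The noise is continuously differentiable with $\dot B^H_0=0$. So there is $T\in(0,1]$ such that the event $E=\{\sup_{[0,T]}|\dot B^H|\le1/4\}$ has probability at least $1/2$.

Choose $\lambda>1$ with $1/\lambda>\alpha+1/2$. Let $\ell_n=\exp(-\lambda^n)$, $I_n=[2^{-n-1},2^{-n}]$, and $\Lambda(x)=(1-|x|)_+$. Let $k(n)\in\{1,2\}$ alternate with $n$. Take independent uniform signs $\sigma_{nij}$, independent of $W$, and define the shears
\[
c_n(u,x)=\ell_n^\alpha\sum_{i,j}\sigma_{nij}\,\Lambda\Big(\frac{2u}{\ell_n}-2i-1\Big)\,\Lambda\Big(\frac{x_{k(n)}}{\ell_n}-j\Big)\,e_{k(n-1)}.
\]
Here $j\in\Z$, and $i$ runs over the integers with $[i\ell_n,(i+1)\ell_n]\subset I_n$. The field $c_n$ is bounded by $\ell_n^\alpha$, has Lipschitz constant $\lesssim\ell_n^{\alpha-1}$, and vanishes unless $u\in I_n$. Hence $c=\sum_{n\ge n_0}c_n$ belongs to $C^\alpha$ for every choice of signs. The integer $n_0$ will be taken large.

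For $m\ge n_0$ let $X^m$ and $\tilde X^m$ solve \eqref{eq:clock} with the Lipschitz drift $\sum_{n=n_0}^mc_n$, starting from $0$ and from $2\ell_me_{k(m)}$. Put $Z=\tilde X^m-X^m$ and fix a noise path in $E$. Before time $T$, the clock $S$ crosses $I_m,I_{m-1},\dots,I_{n_0}$ in this order, with speed in $[3/4,5/4]$. Call the crossing of $I_n$ \emph{stage $n$}. Say that it \emph{starts well} if $|Z^{k(n)}|\ge2\ell_n$ at its beginning. Stage $m$ starts well.

During stage $n$ the coordinate $k(n)$ of each solution is moved by the noise only. So $Z^{k(n)}$ equals a constant $z$, while $Z^{k(n-1)}$ changes by $\sum_{i,j}\sigma_{nij}a_{ij}$, where
\[
a_{ij}=\ell_n^\alpha\int_0^T\Lambda\Big(\frac{2S_t}{\ell_n}-2i-1\Big)\Big[\Lambda\Big(\frac{\zeta_t+z}{\ell_n}-j\Big)-\Lambda\Big(\frac{\zeta_t}{\ell_n}-j\Big)\Big]\,dt,\qquad\zeta=(X^m)^{k(n)} .
\]
These coefficients depend only on the signs of earlier stages. While $S$ crosses $[i\ell_n,(i+1)\ell_n]$, the path $\zeta$ moves by at most $\ell_n/3$. So for each $i$ there is $j$ with $|\zeta_t/\ell_n-j|\le2/3$ throughout that crossing. If the stage starts well, then for this $j$ the first term in the bracket vanishes, and $|a_{ij}|\gtrsim\ell_n^{1+\alpha}$. There are $\gtrsim2^{-n}/\ell_n$ values of $i$.

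We use the Littlewood--Offord inequality \cite{Erdos}: a sum with independent uniform signs, having at least $k$ coefficients of modulus at least $a$, lies in a given interval of length $r\ge a$ with probability $\lesssim r/(a\sqrt k)$. Hence, conditionally on the earlier stages and on a good start, the probability that $|Z^{k(n-1)}|<2\ell_{n-1}$ at the end of stage $n$ is
\[
\lesssim\ell_{n-1}\,\ell_n^{-1-\alpha}\,(2^n\ell_n)^{1/2}=2^{n/2}\ell_n^{1/\lambda-\alpha-1/2}.
\]
This is summable. Choose $n_0$ so large that the sum of these probabilities over $n\ge n_0$ is at most $1/2$. Then for every $m$, the event $|\tilde X^m_T-X^m_T|\ge2\ell_{n_0-1}$ has probability at least $1/4$, jointly in the noise and the signs.

By Fatou's lemma there is a deterministic choice of signs for which
\[
\limsup_{m\to\infty}\PP\big(|\tilde X^m_T-X^m_T|\ge2\ell_{n_0-1}\big)>0 .
\]
The laws of $(X^m,\tilde X^m,W)$ are tight, the truncated drifts converge uniformly to $c$, and the initial conditions converge to $0$. Along a subsequence realising the upper limit we obtain two weak solutions with the same noise, both starting from $0$. By the portmanteau theorem they differ at time $T$ with positive probability. \qed

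\end{document}
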